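\documentclass[12pt]{article}
\usepackage{fullpage,indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GB}{\mathcal{B}}
\newcommand{\Fam}{\mathfrak{B}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cF}{\textsf{F}}
\newcommand{\cG}{\textsf{G}}
\newcommand{\cU}{\textsf{U}}
\newcommand{\cT}{\textsf{T}}
\newcommand{\cN}{\textsf{N}}
\newcommand{\uw}{\underline{w}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem*{maintheo}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\parag}{\par\bigskip\refstepcounter{para}{\bf\thepara}~--- }
\newcommand{\defn}{\par\medskip\noindent{\bf Definition. }}

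\begin{document}

\begin{center}
{\large\bf Knop's action of the Weyl group and orbit types\\
for an arbitrary subgroup of a reductive group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\geq0$, with flag variety $\GB$ and Weyl group $W$. Let $H$ be any closed subgroup of $G$. Unless $H$ is spherical, its orbits in $\GB$ depend on continuous parameters. One then works with {\it families}: the non-empty closed $H$-stable subsets of $\GB$ whose irreducible components are permuted transitively by $H$. The {\it complexity} of a family is the codimension of its general orbit. For spherical $H$, the families are just the orbit closures.

F.~Knop \cite{Kn} attached to each simple root $\alpha$ an involution $s_\alpha$ of the set $\Fam_0$ of families having the same complexity as $\GB$. This gives an action of the group $\Wt$ generated by the $s_\alpha$ subject only to $s_\alpha^2=1$. He proved that the action factors through $W$ if $p=0$, or if $p\neq2$ and $H$ is spherical, and he gave a counterexample for $p=2$. Knop and Pezzini \cite{KP} settled all $p\neq2$ by examining the subgroups of the groups of rank two.

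Less is known about the orbits of this action. The families of maximal complexity and maximal rank form one orbit (\cite{Kn}, \cite[\S2]{KP}; see \cite{KZ} for non-closed fields). For $k=\mathbb{C}$ and $H$ spherical, N.~Ressayre \cite{Re} showed that all the orbits are separated by one invariant, the type. Explicit descriptions exist for symmetric subgroups \cite{RS} and for strongly solvable spherical subgroups \cite{GP}. In this paper we remove both hypotheses of Ressayre's theorem. We also enlarge $\Fam_0$ to the largest set on which Knop's rule can be iterated, and we determine the types that occur.

The {\it type} of a family is the $H$-conjugacy class of a maximal torus $S$ of the stabilizer of a general point. Writing $G^S$ and $H^S$ for the centralizers of $S$, and $\GB_{G^S}$ for the flag variety of $G^S$, put
$$
\delta(S)=\dim\GB_{G^S}-\dim (H^S/S).
$$
We will see that a family of type $S$ has complexity at most $\delta(S)$; we call it {\it maximal} in case of equality. Knop's rule for $s_\alpha$ applies to a family as long as saturating it along the fibers of $\GB\to G/P_\alpha$ does not increase its complexity. We then say that $\alpha$ is {\it admissible}. Otherwise we let $s_\alpha$ fix the family. In this way $\Wt$ acts on all families.

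\begin{maintheo}
The following hold for every closed subgroup $H$ and every $p$.
\begin{enumerate}
\item Two maximal families lie in one $\Wt$-orbit if and only if their types coincide.
\item A family is maximal if and only if every simple root is admissible for every member of its $\Wt$-orbit.
\item Every type of a family is the type of a maximal family. A torus $S\subset H$ represents such a type if and only if $\delta(S')\leq\delta(S)$ for all tori $S'$ with $S\subset S'\subset H$.
\item If $p\neq2$, the action on maximal families factors through $W$. The stabilizer of a maximal family of type $S$ is isomorphic to $W'\rtimes N_H(S)/H^S$, where $W'$ is a reflection subgroup of the Weyl group of $G^S$.
\end{enumerate}
\end{maintheo}

We prove the theorem with an arbitrary $G$-variety in place of $G/H$. The members of $\Fam_0$ are maximal, so (i) classifies the orbits of the action of \cite{Kn,KP}. There are other maximal families in general: for a maximal torus of $\SL_3$ there are sixteen, and only one is in $\Fam_0$. By Knop's counterexample, the hypothesis $p\neq2$ in (iv) is necessary.

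For $p\neq2$ we also obtain results on individual orbits. The group $W$ acts on the general orbits of the maximal families, and Corollary~\ref{cor:general} classifies the $W$-orbits there. On the set of all $H$-orbits the braid relations can fail, and the type separates the $\Wt$-orbits only if $H$ is spherical. Nevertheless, a word which is trivial in $W$ acts trivially wherever all its steps are admissible (Theorem~\ref{th:words}). Hence every $\Wt$-orbit has at most $|W|$ elements. We do not give a complete invariant for these remaining orbits.

The type, and the passage to $G^S$ through the fixed points of $S$, are ideas of \cite{Re}. The use of a Hecke algebra specialized at $q=1$ is Knop's method in the spherical case, following \cite{LV}. We add to it an estimate of ranks which handles positive complexity. In particular we do not use the case analysis of \cite{KP}.

Section~\ref{sec:def} defines the involutions on all orbits and families. Section~\ref{sec:type} introduces the type for an arbitrary $G$-variety. In Section~\ref{sec:given} we describe the families of a given type and prove (iii). Section~\ref{sec:main} contains the proofs of (i), (ii) and of the relations of $W$. Stabilizers, individual orbits and examples are treated in Section~\ref{sec:cons}.

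\section{Definitions and notation}\label{sec:def}

\parag
Varieties may be reducible and are identified with their $k$-points. Stabilizers $\Gamma_x$, fixed point sets $X^S$ and centralizers $\Gamma^S$ carry their reduced structure, and $\Gamma^\circ$ is the identity component of $\Gamma$.

We fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, the positive roots and the simple roots. For $\alpha\in\Delta$, let $P_\alpha\supset B$ be the corresponding minimal parabolic subgroup. A representative of $w\in W$ in $N_G(T)$ is written $\dot w$. A word in the $s_\alpha$ is written $\uw$, and $w$ is then its image in $W$.

Let $S$ be a subtorus of $T$. The group $G^S$ is connected and reductive, with Borel subgroup $B^S$. Its root system $\Phi_S$ consists of the roots trivial on $S$; we denote its Weyl group by $W_S$. Put $\Phi_S^+=\Phi_S\cap\Phi^+$ and
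$$
W^S=\{u\in W\,:\,u\Phi_S^+\subset\Phi^+\}.
$$
Every element of $W$ is uniquely a product $uv$ with $u\in W^S$ and $v\in W_S$.

\parag\label{par:fam}
Let $X$ be a $G$-variety. A {\it family} is an irreducible closed $B$-stable subset $Y\subset X$. Its {\it complexity} $c(Y)$ is the codimension in $Y$ of a general $B$-orbit. Taking closures identifies the $B$-orbits with the families of complexity zero. For $X=G/H$, the correspondence $BgH/H\leftrightarrow Hg^{-1}B/B$ gives back the notions of the introduction. We will use Vinberg's inequality (\cite{Vi}; \cite[\S2]{Kn} in all characteristics):
\begin{equation}\label{eq:vinberg}
c(Y)\leq c(X)\quad\mbox{for every family $Y$, if $X$ is irreducible.}
\end{equation}

Consider the Boolean algebra of $B$-stable constructible subsets of $X$. Those which contain a dense open subset of a family $Y$ form an ultrafilter $\UU_Y$. Every ultrafilter arises in this way from a unique family. Indeed, it has a smallest closed member $Y$, which is irreducible because $B$ is connected. It then contains all the dense open $B$-stable subsets of $Y$, so it equals $\UU_Y$.

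\parag
Fix $\alpha\in\Delta$ and $x\in X$, and write $P=P_\alpha$. The group $P_x$ acts on the line $B\backslash P\simeq\mathbb{P}^1$ through a closed subgroup $K_x$ of $\PGL_2$. The map $Bg\mapsto Bgx$ induces a bijection, preserving codimension, from the $K_x$-orbits in the line to the $B$-orbits in $Px$. The point $x$ is in one of five cases.
\begin{itemize}
\item Case \cF: $K_x$ is finite.
\item Case \cG: $K_x=\PGL_2$, and there is one orbit.
\item Case \cU: $K_x^\circ$ is a Borel subgroup or its unipotent radical. The orbits are a point and its complement.
\item Case \cT: $K_x$ is a maximal torus. The orbits are two points and their complement.
\item Case \cN: $K_x$ is the normalizer of a maximal torus. The orbits are a pair of points and its complement.
\end{itemize}
Define an involution $O\mapsto s_\alpha(O)$ of the set of $B$-orbits in $Px$ as follows. It exchanges the two orbits in case \cU\ and the two closed orbits in case \cT, and it fixes all other orbits. Thus $\Wt$ acts on the set of all $B$-orbits in $X$.

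The case and the involution can be read from the partition of the line: one only needs to know whether it has one, two, three or more classes, and which classes are points. This partition depends constructibly on $x$. By Chevalley's theorem, each case defines a $P$-stable constructible subset of $X$, and the relation $Bx'=s_\alpha(Bx)$ is constructible. Hence
$$
A\longmapsto s_\alpha(A)=\bigcup_{O\subset A}s_\alpha(O)
$$
is an automorphism of the Boolean algebra of Paragraph~\ref{par:fam}.

\defn
For a family $Y$, let $s_\alpha\cdot Y$ be the family whose ultrafilter is $s_\alpha(\UU_Y)$. Thus $s_\alpha$ sends the general orbits of $Y$ to the general orbits of $s_\alpha\cdot Y$. The {\it case of $Y$} is that of its general point.

\begin{lemma}\label{lem:compl}
Let $Y$ be a family and $P=P_\alpha$.
\begin{enumerate}
\item $PY$ is a family, and $P(s_\alpha\cdot Y)=PY$.
\item If $PY\neq Y$ and $Y$ is in case \cF, then $c(PY)=c(Y)+1$. Otherwise $c(PY)=c(Y)$.
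\item $c(s_\alpha\cdot Y)=c(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $P/B$ is a complete curve, $PY$ is closed and irreducible, of dimension at most $\dim Y+1$. It belongs to $\UU_Y$ and $s_\alpha(PY)=PY$, so it contains $s_\alpha\cdot Y$. Assertion (i) follows by symmetry.

Every dense open $P$-stable subset of $PY$ meets $Y$. So $Y$ and $PY$ are in the same case, and their general points have $P$-orbits of the same dimension $d$. Assume $PY\neq Y$. For general $y\in Y$ we have $Py\not\subset Y$, whence $\dim By=d-1$ and $c(Y)=\dim PY-d$. The general $B$-orbit in $PY$ has dimension $d-1$ in case \cF, and $d$ in the other cases. This proves (ii).

In case \cF\ we have $s_\alpha\cdot Y=Y$. In the other cases, $Y$ and $s_\alpha\cdot Y$ both have complexity $c(PY)$.
\end{proof}

\defn
The root $\alpha$ is {\it admissible} for $Y$ if $c(P_\alpha Y)=c(Y)$. A word $s_{\alpha_n}\cdots s_{\alpha_1}$ is {\it admissible} for $Y$ if each $\alpha_i$ is admissible for $s_{\alpha_{i-1}}\cdots s_{\alpha_1}\cdot Y$.

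\medskip
By the lemma, $\alpha$ is admissible for $Y$ if and only if it is so for $s_\alpha\cdot Y$. If it is not admissible, $s_\alpha$ fixes $Y$. For irreducible $X$, let $\Fam_0(X)$ be the set of families of complexity $c(X)$. By \eqref{eq:vinberg}, all simple roots are admissible on $\Fam_0(X)$. On this set our $s_\alpha$ is Knop's involution, as tabulated in \cite[\S2]{KP}.

\section{The type of a family}\label{sec:type}

\parag
For $x\in X$, let $S(x)$ be the image of $B_x^\circ$ under the projection $B\to T$. It is a subtorus which depends only on $Bx$; we call it the {\it torus} of $x$. For any subtorus $S$ of $T$, all our definitions also apply to $G^S$ and $B^S$ acting on $X^S$.

\begin{lemma}\label{lem:fixed}
Let $S$ be a subtorus of $T$ and $x\in X$.
\begin{enumerate}
\item The orbit $Bx$ meets $X^S$ if and only if $S\subset S(x)$.
\item If $x\in X^S$, then $Bx\cap X^S=B^Sx$, and the torus of $x$ is the same for $B$ and for $B^S$.
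\end{enumerate}
\end{lemma}

\begin{proof}
A maximal torus of $B_x$ maps onto $S(x)$. It is $B$-conjugate to a subtorus of $T$, which must be $S(x)$. So $S(x)$ fixes a point of $Bx$, and (i) follows.

Let $x$ and $bx$ be fixed by $S$, with $b\in B$. Then $S$ and $b^{-1}Sb$ are tori of $B_x$. After multiplying $b$ on the right by an element of $B_x$, they lie in a common torus. This torus injects into $T$ under the projection, so $b^{-1}sb=s$ for all $s\in S$. Thus $b\in B^S$. Finally, a maximal torus of $B_x$ containing $S$ lies in $B^S$.
\end{proof}

The proof shows that $S(x)=T_{x'}^\circ$ for some $x'\in Bx$. A torus has finitely many stabilizers on a variety, so $S(x)$ takes finitely many values. By (i), its level sets are constructible. Hence the general points of a family $Y$ have a common torus $S(Y)$.

\begin{prop}\label{prop:trace}
Let $S$ be a subtorus of $T$. The map $Y'\mapsto Y=\overline{BY'}$ is a bijection from the families of the $G^S$-variety $X^S$ to the families of $X$ with $S\subset S(Y)$. It preserves the torus and the complexity. Moreover, a $B$-stable constructible set $A$ belongs to $\UU_Y$ if and only if $A\cap X^S$ belongs to $\UU_{Y'}$.
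\end{prop}

\begin{proof}
A dense open $B$-stable subset of $Y$ meets $Y'$. This gives one direction of the last assertion, and the other follows by taking complements. In particular $S(Y)=S(Y')\supset S$. By Lemma~\ref{lem:fixed}, every $B^S$-stable subset $A'$ of $X^S$ equals $BA'\cap X^S$. So $\UU_Y$ determines $\UU_{Y'}$, and the map is injective. If $S\subset S(Y)$, then $BY^S$ is dense in $Y$. So is $BY'$ for some irreducible component $Y'$ of $Y^S$, whence surjectivity.

By Lemma~\ref{lem:fixed}, the fiber of $B\times Y'\to Y$ over $y\in Y'$ identifies with $\{b\in B:b^{-1}y\in B^Sy\}$. Its dimension is $\dim B_y+\dim B^Sy$. For general $y\in Y'$ we obtain
$\dim Y-\dim By=\dim Y'-\dim B^Sy$, that is, $c(Y)=c(Y')$.
\end{proof}

For $S=S(Y)$, we denote by $Y^\flat$ the family of $X^S$ which corresponds to $Y$.

\parag
By a {\it pair} $(S,Z)$ we mean a subtorus $S\subset T$ together with an irreducible closed $G^S$-stable subset $Z\subset X^S$. The group $W$ acts on pairs by $w(S,Z)=(\dot wS\dot w^{-1},\dot wZ)$, and $W_S$ fixes $(S,Z)$. The integer
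$$
\delta(S,Z)=\dim Z-\dim(B^S/S)
$$
is constant on $W$-orbits of pairs.

\defn
The {\it type} of a family $Y$ is the $W$-orbit of the pair $(S,G^SY^\flat)$, where $S=S(Y)$. The set $G^SY^\flat$ is closed because $G^S/B^S$ is complete.

\parag\label{par:hom}
Let us compare with the introduction when $X=G/H$. For $x\in X^S$, the tangent space of $X^S$ at $x$ lies in $(T_xX)^S=\mathrm{Lie}(G^S)/\mathrm{Lie}(G_x^S)$, whose dimension is that of $G^Sx$. So the $G^S$-orbits in $X^S$ are open and closed, and every pair has the form $(S,G^SgH/H)$.

Attach to this pair the $H$-conjugacy class of the torus $g^{-1}Sg\subset H$. Every class is obtained, and two pairs give the same class if and only if some $n\in G$ carries one to the other. In that case $T$ and $n^{-1}Tn$ are maximal tori of $G^S$, so $n$ can be chosen in $N_G(T)$. Thus the $W$-orbits of pairs are the $H$-conjugacy classes of tori of $H$.

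Under this bijection, $\delta(S,Z)$ becomes the number $\delta$ of the introduction. The type of $Y$ becomes the class of a maximal torus of $H\cap g^{-1}Bg$, for $gH$ general in $Y$. For an orbit, this is the type defined in \cite{Re}. Finally, let $S\subset T\cap H$ and $Z=G^SH/H$. The pairs $(S',Z')$ with $S\subset S'$ and $Z'\subset Z$ give exactly the classes of the tori of $H$ which contain $S$, since such a torus is $G^S$-conjugate into $T$.

\section{The families of a given type}\label{sec:given}

\parag
We first compute $s_\alpha$ on fixed points. The two alternatives below are those of \cite[\S5]{Re}.

\begin{lemma}\label{lem:local}
Let $\alpha\in\Delta$, and let $x\in X$ be fixed by $S=S(x)$.
\begin{enumerate}
\item If $\alpha\notin\Phi_S$, then $x$ is not in case \cF, and $s_\alpha(Bx)=B\dot s_\alpha x$.
\item If $\alpha\in\Phi_S$, then $\alpha$ is a simple root of $G^S$ and $s_\alpha(Bx)=B\,s_\alpha(B^Sx)$. Moreover $\dim K_x\leq1$, and one of the following holds:
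\begin{itemize}
\item $x$ is in case \cT\ or \cN, and $Bx$ is open in $P_\alpha x$;
\item $x$ is in case \cU\ or \cF, and all points of $P_\alpha x$ have torus $S$.
\end{itemize}
In particular, $s_\alpha(Bx)$ has torus $S$, and it differs from $Bx$ only in case \cU.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=P_\alpha$. In (i), the image of $S$ in $K_x$ is a maximal torus of $\PGL_2$, with fixed points $B$ and $B\dot s_\alpha$. In cases \cG\ and \cN, these two points lie in one orbit. In case \cU, they lie in the two different orbits. In case \cT, they are the two closed orbits. This proves (i).

In (ii), $P^S$ is the minimal parabolic subgroup of $G^S$ attached to $\alpha$, and $B^S\backslash P^S\to B\backslash P$ is bijective. By Lemma~\ref{lem:fixed}, two points of $P^Sx$ are $B$-conjugate if and only if they are $B^S$-conjugate. So $G$ and $G^S$ define the same partition of the line, which gives the formula.

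The stabilizer of the base point in $K_x$ is the image of $B_x$. It contains no non-trivial torus, because the maximal torus $S$ of $B_x$ acts trivially on the line. Hence $K_x$ is neither $\PGL_2$ nor a Borel subgroup, and in cases \cT\ and \cN\ the base point lies in the open orbit. In the remaining cases, $K_x$ contains no non-trivial torus. Every torus of $P_x$ then lies in $B_x$, so $S$ is a maximal torus of $P_x$. For $g\in P^S$, it is therefore a maximal torus of $P_{gx}$ and of $B_{gx}$. We conclude with $P=BP^S$.
\end{proof}

\parag
Fix a subtorus $S\subset T$. Let $\Fam_S$ be the set of families $Y'$ of the $G^S$-variety $X^S$ with $S(Y')=S$. By Lemma~\ref{lem:local}(ii) applied to $G^S$, it is stable under the involutions of $G^S$. For $u\in W^S$ and $Y'\in\Fam_S$, put
$$
[u,Y']=\overline{B\dot uY'}.
$$
Conjugation by $\dot u$ carries $B^S$ to the centralizer of $\dot uS\dot u^{-1}$ in $B$. By Proposition~\ref{prop:trace}, $[u,Y']$ has torus $\dot uS\dot u^{-1}$ and complexity $c(Y')$, and $[u,Y']^\flat=\dot uY'$. Since $W=W^SW_S$, the families of type $(S,Z)$ are exactly the $[u,Y']$ with $G^SY'=Z$.

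\begin{prop}\label{prop:rule}
Let $u\in W^S$, $Y'\in\Fam_S$ and $\alpha\in\Delta$. Put $\beta=u^{-1}\alpha$.
\begin{enumerate}
\item If $\beta\notin\Phi_S$, then $s_\alpha u\in W^S$ and $s_\alpha\cdot[u,Y']=[s_\alpha u,Y']$. The root $\alpha$ is admissible for $[u,Y']$.
\item If $\beta\in\Phi_S$, then $\beta$ is a simple root of $G^S$, $s_\alpha u=us_\beta$, and $s_\alpha\cdot[u,Y']=[u,s_\beta\cdot Y']$. The root $\alpha$ is admissible for $[u,Y']$ if and only if $\beta$ is admissible for $Y'$.
\end{enumerate}
\end{prop}

\begin{proof}
The reflection $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$, so $s_\alpha u\in W^S$ in (i). For the rest, we transport $S$ and $Y'$ by $\dot u$ and assume $u=1$. The two formulas follow from Lemma~\ref{lem:local}, applied to the general points of $Y'$, and from the last assertion of Proposition~\ref{prop:trace}. In (i), case \cF\ does not occur, so $\alpha$ is admissible. In (ii), $P_\alpha[1,Y']$ is the closure of $BP_\alpha^SY'$, so its complexity is $c(P_\alpha^SY')$ by Proposition~\ref{prop:trace}.
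\end{proof}

\parag
We now work inside $G^S$. For a simple root $\beta$ of $G^S$, let $Q_\beta\supset B^S$ be the corresponding minimal parabolic subgroup of $G^S$. We say that $\beta$ {\it raises} $Y'$ to $Q_\beta Y'$ if $Q_\beta Y'\neq Y'$. Any sequence of raisings starting from $Y'$ can be continued until it reaches $G^SY'$.

\begin{lemma}\label{lem:raise}
If $\beta$ raises $Y'\in\Fam_S$, then $Q_\beta Y'\in\Fam_S$. If in addition $\beta$ is admissible for $Y'$, then $s_\beta\cdot Y'=Q_\beta Y'$.
\end{lemma}

\begin{proof}
The general $B^S$-orbit of $Y'$ is not open in its $Q_\beta$-orbit. By Lemma~\ref{lem:local}(ii), $Y'$ is in case \cU\ or \cF, and $Q_\beta Y'$ has torus $S$. If $\beta$ is admissible, the case is \cU. The general orbit of $s_\beta\cdot Y'$ is then open in its $Q_\beta$-orbit. So $s_\beta\cdot Y'$ is $Q_\beta$-stable, and it equals $Q_\beta Y'$ by Lemma~\ref{lem:compl}(i).
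\end{proof}

In characteristic zero, the next lemma is a standard consequence of the local structure theorem. Here is a direct proof for all $p$.

\begin{lemma}\label{lem:free}
If $Z\in\Fam_S$ is $G^S$-stable, then $c(Z)=\delta(S,Z)$.
\end{lemma}

\begin{proof}
Put $J_z=(B^S_z)^\circ$. We must show that $J_z=S$ for general $z\in Z$.

Let $\beta$ be a simple root of $G^S$ and let $z$ be general. Since $Z$ is $Q_\beta$-stable, either $K_z$ is finite or $B^Sz$ is open in $Q_\beta z$. As $\dim K_z\leq1$, the base point of $B^S\backslash Q_\beta$ has a finite stabilizer in $K_z$. So $J_z$ acts trivially on this line. Hence there is a dense open subset $Z_0\subset Z$, on which $S(z)=S$, such that
$$
gJ_zg^{-1}\subset J_{gz}\qquad\mbox{for all $z\in Z_0$, all $\beta$ and all $g\in Q_\beta$.}
$$

Write $G^S=Q_{\beta_m}\cdots Q_{\beta_1}$ and fix $z\in Z_0$. For $(g_i)$ in a dense open subset of $\prod_iQ_{\beta_i}$, all the points $g_i\cdots g_1z$ lie in $Z_0$. Therefore $gJ_zg^{-1}\subset B^S$ for a dense set of $g\in G^S$, and so for all $g\in G^S$. Thus $J_z$ lies in every Borel subgroup of $G^S$, and it is a central torus. It follows that $J_z=S(z)=S$.
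\end{proof}

\begin{prop}\label{prop:types}
Let $(S,Z)$ be a pair.
\begin{enumerate}
\item If $Y$ has type $(S,Z)$, then $c(Y)\leq\delta(S,Z)$. Moreover $Z\in\Fam_S$, and $[1,Z]$ is a family of the same type and of complexity $\delta(S,Z)$.
\item There is a family of type $(S,Z)$ if and only if $\delta(S',Z')\leq\delta(S,Z)$ for all pairs $(S',Z')$ with $S\subset S'$ and $Z'\subset Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Y=[u,Y']$ with $G^SY'=Z$, and raise $Y'$ to $Z$. Lemmas~\ref{lem:raise}, \ref{lem:compl} and \ref{lem:free} give $Z\in\Fam_S$ and $c(Y')\leq c(Z)=\delta(S,Z)$. This proves (i).

For any pair, $S$ acts trivially on $Z$, so $\delta(S,Z)\leq c(Z)$. Equality forces the general stabilizer in $B^S$ to have dimension $\dim S$, and hence $Z\in\Fam_S$. Together with (i), this shows that $(S,Z)$ is the type of a family if and only if $\delta(S,Z)=c(Z)$.

For $(S',Z')$ as in (ii), Proposition~\ref{prop:trace} and \eqref{eq:vinberg}, applied to the $G^S$-variety $Z$, give
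$$
\delta(S',Z')\leq c(Z')=c\big(\overline{B^SZ'}\big)\leq c(Z).
$$
Here $c(Z')$ refers to $B^{S'}$. By (i) applied to this variety, equality holds throughout when $(S',Z')$ represents the type of the family $Z$ itself. So $c(Z)$ is the largest of the $\delta(S',Z')$, and (ii) follows.
\end{proof}

\defn
A family of type $(S,Z)$ is {\it maximal} if its complexity is $\delta(S,Z)$, that is, if it has the largest complexity among the families of its type.

\medskip
By \eqref{eq:vinberg}, the members of $\Fam_0(X)$ are maximal. In view of Paragraph~\ref{par:hom}, Proposition~\ref{prop:types} proves assertion (iii) of the introduction.

\section{Knop's action and the type}\label{sec:main}

\parag
We can now classify the orbits, with no assumption on $X$ or on $p$.

\begin{theo}\label{th:main}
Let $X$ be a $G$-variety.
\begin{enumerate}
\item The action of $\Wt$ on families preserves the type and the complexity.
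\item Two maximal families lie in one $\Wt$-orbit if and only if their types coincide.
\item A family $Y$ is maximal if and only if every word is admissible for $Y$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{lem:compl}, the complexity is preserved and $G^S(s_\beta\cdot Y')=G^SY'$. So (i) follows from Proposition~\ref{prop:rule}.

Let $Y$ be a family. Choose a representative $(S,Z)$ of its type such that the Levi subgroup $G^S$ is standard, that is, such that its simple roots belong to $\Delta$. Write $Y=[u,Y']$ with $G^SY'=Z$.

If $u\neq1$, pick $\alpha\in\Delta$ with $u^{-1}\alpha$ negative. Since $u\in W^S$, the root $u^{-1}\alpha$ is not in $\Phi_S$. So $s_\alpha\cdot Y=[s_\alpha u,Y']$, and $s_\alpha u$ is shorter than $u$. By induction there is a word $\underline u$ with image $u$, independent of $Y'$, such that
\begin{equation}\label{eq:u}
[u,Y']=\underline u\cdot[1,Y'].
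\end{equation}

Now raise $Y'$ to $Z$ by simple roots $\beta_1,\ldots,\beta_m$ of $G^S$. They belong to $\Delta$. By Lemma~\ref{lem:raise} and Proposition~\ref{prop:rule}(ii), as long as these raisings keep the complexity constant, they are realized by the action of the $s_{\beta_i}$ on $[1,Y']$.

If $Y$ is maximal, then $c(Y')=c(Z)$, so this is so at every step. Hence $[1,Z]\in\Wt\cdot Y$, which proves (ii). If $Y$ is not maximal, the first step at which the complexity increases gives a member of $\Wt\cdot Y$ and a simple root which is not admissible for it.

Finally, let $Y$ be maximal. For every simple root $\beta$ of $G^S$ we have $c(Y')\leq c(Q_\beta Y')\leq c(Z)=c(Y')$. By Proposition~\ref{prop:rule}, every $\alpha\in\Delta$ is admissible for $Y$. By (i), all members of $\Wt\cdot Y$ are maximal, and (iii) follows.
\end{proof}

\parag
We turn to the relations of $W$. The following statement concerns all families, maximal or not. In particular it applies to single orbits.

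\begin{theo}\label{th:words}
Assume $p\neq2$. Let $\uw$ be a word which is admissible for a family $Y$ and whose image in $W$ is trivial. Then $\uw$ fixes every $B$-orbit in a dense open subset of $Y$. In particular $\uw\cdot Y=Y$.
\end{theo}

The proof rests on a count of points modulo $2$.

\begin{lemma}\label{lem:count}
Assume $p\neq2$. Let $\uw=s_{\alpha_n}\cdots s_{\alpha_1}$ have trivial image in $W$, and put $P_i=P_{\alpha_i}$. Let $A_0\subset X$ be a non-empty $B$-stable constructible set whose $B$-orbits all have dimension $\dim A_0-c$, and put $A_i=s_{\alpha_i}(A_{i-1})$. Suppose that, for each $i$, one of the following holds with respect to $\alpha_i$:
\begin{itemize}
\item[{\rm(a)}] every $x\in A_{i-1}$ is in case \cU;
\item[{\rm(b)}] every $x\in A_{i-1}$ is in case \cT\ or \cN, with $Bx$ open in $P_ix$;
\item[{\rm(c)}] every $x\in A_{i-1}$ is in case \cF, with $\dim P_iA_{i-1}-\dim P_ix\leq c-1$.
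\end{itemize}
Then $\uw$ fixes some $B$-orbit in $A_0$.
\end{lemma}

\begin{proof}
Suppose that we have a counterexample. It is defined over a finitely generated subring $R\subset k$ containing $1/2$. The hypotheses and the failure of the conclusion only involve constructible sets and their dimensions. They therefore persist in the geometric fibers over a dense open subset of $\mathrm{Spec}\,R$. Choosing a closed point, we may assume that $k=\overline{\FF}_p$ with $p$ odd.

Fix a finite field over which $G$ is split, and over which $B$, $T$, $X$, the action, $A_0$ and the irreducible components of $\overline{A_0}$ are defined. Let $\FF_q$ run through its large finite extensions. Below, $C$ denotes positive constants independent of $q$. We use the Lang--Weil estimates \cite{LW} in the following form. The set $A_0$ has at least $C^{-1}q^{\dim A_0}$ rational points. In a constructible collection of sets, such as the orbits or the stabilizers of an action, each member of dimension $e$ has at most $Cq^e$ rational points.

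Let $\OO_i$ be the set of $B$-orbits in $A_i$ which are stable under the Frobenius map of $\FF_q$. By Lang's theorem, these are the orbits with a rational point. The estimates give
\begin{equation}\label{eq:many}
|\OO_0|\geq C^{-1}q^c.
\end{equation}
The involution $s_{\alpha_i}$ commutes with Frobenius, so it maps $\OO_{i-1}$ bijectively to $\OO_i$.

Let $M$ be the space of $B(\FF_q)$-invariant functions $X(\FF_q)\to\FF_2$. For $\alpha\in\Delta$, define operators on $M$ by
$$
(E_\alpha f)(x)=\sum_{g\in B(\FF_q)\backslash P_\alpha(\FF_q)}f(gx),
\qquad\theta_\alpha=E_\alpha-1.
$$
The $\theta_\alpha$ are the standard generators of the Hecke ring of $(G(\FF_q),B(\FF_q))$. They satisfy the braid relations and $\theta_\alpha^2=(q-1)\theta_\alpha+q$ \cite{Iw}. As $q$ is odd, $\theta_\alpha^2=1$ on $M$. Hence $\theta_{\alpha_n}\cdots\theta_{\alpha_1}=1$.

For a Frobenius-stable orbit $O$, let $1_O\in M$ be the characteristic function of $O(\FF_q)$. These functions are linearly independent. Let $M_i$ be the span of the $1_O$ with $O\in\OO_i$, and let $\sigma_i:M_{i-1}\to M_i$ send $1_O$ to $1_{s_{\alpha_i}(O)}$. We claim that
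\begin{equation}\label{eq:rank}
\theta_{\alpha_i}-\sigma_i:M_{i-1}\longrightarrow M\quad\mbox{has rank at most }Cq^{c-1}.
\end{equation}
Let $O\in\OO_{i-1}$. The function $E_{\alpha_i}1_O$ vanishes outside $P_iO$. At a rational point $x$ of $P_iO$, it counts the rational points of the $K_x$-orbit $\{Bg:gx\in O\}\subset\mathbb{P}^1$.
\begin{itemize}
\item In case (a), this number is $1$ or $q$, hence odd. So $E_{\alpha_i}1_O=1_O+1_{s_{\alpha_i}(O)}$, and $\theta_{\alpha_i}=\sigma_i$ on $M_{i-1}$.
\item In case (b), the orbit is the complement of a Frobenius-stable pair of points. The number is $q-1$ or $q+1$, hence even. So $\theta_{\alpha_i}1_O=1_O=\sigma_i1_O$.
\item In case (c), $\sigma_i$ is the identity, so $\theta_{\alpha_i}-\sigma_i=E_{\alpha_i}$. Its image consists of $P_i(\FF_q)$-invariant functions supported in $P_iA_{i-1}$. This set has at most $Cq^{\dim P_iA_{i-1}}$ rational points. The $P_i(\FF_q)$-orbit of such a point $x$ has $|P_i(\FF_q)|/|(P_i)_x(\FF_q)|\geq C^{-1}q^{\dim P_ix}$ elements. So there are at most $Cq^{c-1}$ such orbits.
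\end{itemize}
This proves \eqref{eq:rank}. Put $\sigma=\sigma_n\cdots\sigma_1$. On $M_0$ we have
$$
1-\sigma=\sum_{i=1}^n\theta_{\alpha_n}\cdots\theta_{\alpha_{i+1}}\,(\theta_{\alpha_i}-\sigma_i)\,\sigma_{i-1}\cdots\sigma_1,
$$
so $1-\sigma:M_0\to M$ has rank at most $Cq^{c-1}$. Its kernel has a basis indexed by the cycles of $\uw$ contained in $\OO_0$. By assumption, each of these cycles has at least two elements. So the rank is at least $|\OO_0|/2$, which contradicts \eqref{eq:many} for large $q$.
\end{proof}

\parag
{\bf Proof of Theorem~\ref{th:words}.}
Put $S=S(Y)$, so that $Y=[1,Y^\flat]$. Apply Proposition~\ref{prop:rule} to the letters of $\uw$ in turn. We obtain $u\in W^S$ and a word $\underline v$ in the simple reflections of $G^S$ such that $w=uv$ and
$$
\uw\cdot[1,Y']=[u,\underline v\cdot Y']\qquad\mbox{for all }Y'\in\Fam_S.
$$
Moreover, $\underline v$ is admissible for $Y^\flat$. Since $w=1$, we have $u=v=1$. The displayed formula applies in particular to the closures of the general $B^S$-orbits in $Y^\flat$. So it suffices to prove the theorem for $G^S$, $Y^\flat$ and $\underline v$. We may thus assume that $S$ is central in $G$ and acts trivially on $X$.

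Write $\uw=s_{\alpha_n}\cdots s_{\alpha_1}$, $Y_0=Y$ and $Y_i=s_{\alpha_i}\cdot Y_{i-1}$. All the $Y_i$ have torus $S$ and complexity $c=c(Y)$. The union of the orbits moved by $\uw$ is constructible. If the theorem fails, this union belongs to $\UU_Y$. We can then choose $A_0\in\UU_Y$ containing no fixed orbit, and so small that each $A_i=s_{\alpha_i}(A_{i-1})$, as well as $A_0$, has the following properties. It lies in $Y_i$, its points have torus $S$, its orbits have dimension $\dim Y_i-c$, and its points are all in the same case for each simple root.

By Lemma~\ref{lem:local}(ii), each step satisfies (a) or (b) of Lemma~\ref{lem:count}, or is in case \cF. In case \cF, admissibility means that $P_iY_{i-1}=Y_{i-1}$. For $x\in A_{i-1}$ we then get
$$
\dim P_iA_{i-1}-\dim P_ix\leq\dim Y_{i-1}-(\dim Bx+1)=c-1,
$$
which is (c). Lemma~\ref{lem:count} now gives a fixed orbit in $A_0$, a contradiction. \hfill$\square$

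\begin{coro}\label{cor:W}
Assume $p\neq2$.
\begin{enumerate}
\item Every $\Wt$-orbit of families has at most $|W|$ elements.
\item The action of $\Wt$ on the maximal families factors through $W$.
\item If $Y$ is maximal, there is $A\in\UU_Y$ such that, for every orbit $O\subset A$ and every word $\uw$, the orbit $\uw(O)$ depends only on $w$. We denote it by $w(O)$.
\end{enumerate}
\end{coro}

\begin{proof}
If $\uw$ is admissible for $Y$, the reversed word is admissible for $\uw\cdot Y$. By Theorem~\ref{th:words}, two words which are admissible for $Y$ and have the same image in $W$ agree on $Y$ and on its general orbits. Every member of $\Wt\cdot Y$ is reached by an admissible word, since the non-admissible steps act trivially. This gives (i). With Theorem~\ref{th:main}(iii), it gives (ii).

For (iii), choose a word $r(w)$ for each $w\in W$, with $r(1)$ empty. Take $A$ such that the finitely many equalities $s_\alpha r(w)(O)=r(s_\alpha w)(O)$ hold for all $O\subset A$. Then $\uw(O)=r(w)(O)$, by induction on the length of $\uw$.
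\end{proof}

\section{Some consequences}\label{sec:cons}

\parag
In this paragraph and the next, $p\neq2$. Fix a type of families, and represent it by a pair $(S,Z)$ with $G^S$ standard. Let $W_Z$ be the stabilizer of $Z$ for Knop's action of $W_S$. Put
$$
N=\{u\in W^S\,:\,u(S,Z)=(S,Z)\}.
$$
This is the subgroup of $W$ which preserves both $(S,Z)$ and $\Phi_S^+$. By the conjugacy of the pairs $(B^S,T)$ in $G^S$, it is isomorphic to the quotient by $G^S$ of the stabilizer of $(S,Z)$ in $G$. For $X=G/H$ and $Z=G^SH/H$, this stabilizer is $G^SN_H(S)$, so $N\simeq N_H(S)/H^S$. The next proposition therefore completes the proof of the theorem of the introduction.

\begin{prop}\label{prop:stab}
The stabilizer of $[1,Z]$ in $W$ is $W_Z\rtimes N$, and $W_Z$ is generated by reflections. In particular, the maximal families of type $(S,Z)$ form a $W$-set isomorphic to $W/(W_Z\rtimes N)$.
\end{prop}

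For $p=0$, the stabilizer $W_Z$ was described by Knop in terms of the little Weyl group \cite{Kn}. The reduction to rank two below follows an approach of Brion in the spherical case \cite{Br}.

\begin{proof}
Let $u\in W^S$ and $v\in W_S$. By \eqref{eq:u} and Proposition~\ref{prop:rule}, $uv\cdot[1,Z]=[u,v\cdot Z]$. This equals $[1,Z]$ if and only if $u$ normalizes $S$ and $\dot u(v\cdot Z)=Z$. Saturating by $G^S$, we see that this means $u\in N$ and $v\in W_Z$. As $N$ normalizes $W_S$, the first assertion follows.

From now on we work with $G^S$. Put $\Omega=W_S\cdot Z$. By Lemma~\ref{lem:raise}, if $\beta$ raises $Y'\in\Omega$, then $s_\beta\cdot Y'=Q_\beta Y'$.

\medskip
{\it Step 1.} Let $\beta\neq\gamma$ be simple roots of $G^S$. Let $D=\langle s_\beta,s_\gamma\rangle$, of order $2m$, and let $Q$ be the parabolic subgroup generated by $Q_\beta$ and $Q_\gamma$. We show that the stabilizer in $D$ of any $Y'\in\Omega$ is generated by reflections.

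A subgroup of a dihedral group which contains a reflection is generated by reflections. So assume that the stabilizer contains none. Then $s_\beta$ and $s_\gamma$ move every member of $D\cdot Y'$. By Lemma~\ref{lem:local}(ii), all these members are in case \cU\ for both roots.

Take a general orbit $O\subset Y'$. By Corollary~\ref{cor:W}(iii), the orbits $v(O)$ for $v\in D$ are well defined, and they are general in the families $v\cdot Y'$. Their union is stable under $Q_\beta$ and $Q_\gamma$, so it is a single orbit $Qx$. All its points have torus $S$. Every torus of $Q$ is $Q$-conjugate into $B^S$, so the central torus $S$ is maximal in $Q_x$. Hence $Q_x^\circ$ is solvable, and $Q_x$ has a finite orbit in $B^S\backslash Q$. Having finitely many orbits there, it also has an open one.

Since $\dim B^S\backslash Q=m$, two members of $D\cdot Y'$ have dimensions differing by $m$. A simple reflection changes the dimension by at most one. So only the longest element of $D$ can send one of these members to the other, and the stabilizer is trivial.

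\medskip
{\it Step 2.} Let $W'$ be the subgroup generated by the reflections in $W_Z$. We show that if two words $\underline a$ and $\underline b$ raise $Y'\in\Omega$ step by step to $Z$, then $ab^{-1}\in W'$.

We use induction on the codimension of $Y'$ in $Z$. If the first steps agree, the induction hypothesis applies at once. Otherwise let them be $s_\beta$ and $s_\gamma$, and keep the notation of Step~1. Continue these two steps to words $\underline a'$ and $\underline b'$ in $s_\beta,s_\gamma$ which raise $Y'$ to $QY'$. Choose a word $\underline e$ raising $QY'$ to $Z$. By induction, $a(ea')^{-1}$ and $b(eb')^{-1}$ lie in $W'$. By Step~1, $a'b'^{-1}$ is a product of reflections fixing $QY'$. So $ea'b'^{-1}e^{-1}\in W'$, and hence $ab^{-1}\in W'$.

\medskip
{\it Step 3.} By Step~2, $Y'\mapsto a^{-1}W'$ is a well-defined map $\Omega\to W_S/W'$. It commutes with $s_\beta$ when $s_\beta$ moves $Y'$, because $\beta$ then raises one of $Y'$ and $s_\beta\cdot Y'$ to the other. If $s_\beta$ fixes $Y'$, then $as_\beta a^{-1}$ is a reflection in $W_Z$, so $s_\beta$ fixes $a^{-1}W'$. Thus the map is $W_S$-equivariant. It sends $Z$ to the trivial coset, so $W_Z=W'$.
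\end{proof}

\parag
We can now classify individual orbits in general position. The $W$-orbit of such an orbit is determined by its type together with a continuous invariant, namely a $B^S$-orbit in $Z$ taken modulo the finite group $N$.

\begin{coro}\label{cor:general}
There is a dense open $B$-stable subset $A$ of $[1,Z]$, contained in $BZ$, with the following properties.
\begin{enumerate}
\item The group $\Wt$ acts through $W$ on the set of orbits $\uw(O)$ with $O\subset A$. This set contains the general orbits of every maximal family of type $(S,Z)$.
\item For $z,z'\in A\cap Z$, the orbits $Bz$ and $Bz'$ lie in one $W$-orbit if and only if $z'\in B^S\dot uz$ for some $u\in N$.
\end{enumerate}
\end{coro}

\begin{proof}
For $A$ small enough, (i) follows from Corollary~\ref{cor:W}(iii) and Theorem~\ref{th:main}.

A reflection in $W_Z$ has the form $v^{-1}s_\beta v$, where $v\in W_S$ and $s_\beta$ fixes $v\cdot Z$. Then $v\cdot Z$ is not in case \cU, so $s_\beta$ fixes its general orbits by Lemma~\ref{lem:local}(ii). By Proposition~\ref{prop:stab}, we may thus assume that $W_Z$ fixes every orbit in $A$. We may also assume that the points of $A$ have torus $S$. Since distinct families have distinct ultrafilters, we may finally assume that $w(A)\cap A=\emptyset$ for $w\notin W_Z\rtimes N$.

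If $w(Bz)=Bz'$, then $w=uv$ with $u\in N$ and $v\in W_Z$. For such a $w$, formula \eqref{eq:u} gives $w(Bz)=B\dot uz$. Assertion (ii) now follows from Lemma~\ref{lem:fixed}(ii).
\end{proof}

\parag
Ressayre's statement holds word for word in the spherical case, for all $p$, and sphericity is needed for it.

\begin{coro}
If $B$ has finitely many orbits in $X$, then two of them lie in one $\Wt$-orbit if and only if their types coincide. Conversely, if $p\neq2$ and this equivalence holds for all $B$-orbits in $G/H$, then $H$ is spherical.
\end{coro}

\begin{proof}
In the first situation all families have complexity zero, so they are maximal and Theorem~\ref{th:main} applies. For the converse, only finitely many tori $S(x)$ occur, and each $(G/H)^S$ has finitely many $G^S$-orbits. So there are finitely many types. By Corollary~\ref{cor:W}(i), there are at most $|W|$ orbits of each type.
\end{proof}

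\parag
We end with two examples.

Let $H=T$. The types are the connected centers of the Levi subgroups $L\supset T$. Case \cU\ never occurs and $N$ is trivial. So the $W$-set of maximal families is $\coprod_LW/W(L,T)$. For $G=\SL_3$ it has five orbits, of cardinalities $1,3,3,3,6$. Only the first lies in $\Fam_0$.

Let $G=\SL_3$, and let $H$ be a root subgroup. It acts on $\mathbb{P}^2$ by transvections with center $a_0$ and axis $\ell_0$. View $\GB$ as the variety of flags $(a,\ell)$, where $s_1$ moves the point and $s_2$ moves the line. Take $a\in\ell_0\setminus\{a_0\}$, and consider the $H$-orbits
$$
O=\{(a,\ell_0)\},\qquad O'=\{(a,\ell)\,:\,a\in\ell,\ \ell\neq\ell_0\}.
$$
They are exchanged by $s_2$ (case \cU) and fixed by $s_1$ (case \cF). Hence $s_1s_2s_1(O)=O'$, whereas $s_2s_1s_2(O)=O$. So the admissibility assumption in Theorem~\ref{th:words} cannot be dropped, and the involutions do not define an action of $W$ on all orbits, whatever the characteristic.

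\end{document}
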